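# Uniform observability versus geometric control in the vanishing viscosity limit: the optimal ratio on every closed manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurent and Léautaud showed, using surfaces of revolution, that the uniform observability time of a gradient flow with vanishing viscosity can be an arbitrarily large multiple of the geometric control time. We determine the supremum of this ratio on every closed connected Riemannian manifold, for every nonempty, non-dense open observation set. It equals $2$ in dimension one and $+\infty$ in all higher dimensions. We also prove a new lower bound for arbitrary vector fields, find the exact uniform control time for the inflow Coron–Guerrero problem with variable speed, and extend the observability of nonnegative solutions to non-gradient fields.

## 1. Introduction

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n$. Let $X$ be a smooth vector field with flow $\phi_t$, and let $q\in L^\infty(M;\mathbb R)$. Throughout, $\omega\subset M$ is open, nonempty and not dense. We consider
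$$\partial_tu=L_\varepsilon u,\qquad L_\varepsilon=\varepsilon\Delta_g+X+q,\qquad u(0)=u_0 .$$
Write $\|\cdot\|$ for the $L^2(M)$ norm and $\|u\|_T$ for the $L^2((0,T)\times\omega)$ norm. Let $C(T,\varepsilon)$ be the best constant in
$$\|u(T)\|\le C(T,\varepsilon)\|u\|_T .$$
The time $T_{\rm unif}$ is the infimum of the $T$ for which $C(T,\varepsilon)$ stays bounded as $\varepsilon\to0$. Restricting to $u_0\ge0$ defines $T^+_{\rm unif}$.

The *geometric control condition* (GCC) holds if, for some $T$, every orbit segment of duration $T$ meets $\omega$. The infimum of these $T$ is $T_{\rm GCC}>0$. Under GCC we put
$$\ell(y)=\min\{t\ge0:\phi_{-t}(y)\in\overline\omega\}.$$
Thus $\sup\ell$ is the geometric control time of $\overline\omega$.

### Previous results

* Guerrero and Lebeau [GL] proved that $\sup\ell\le T_{\rm unif}<\infty$ under GCC. See [LL1, Theorem 1.1] for the formulation on manifolds.
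* Laurent and Léautaud [LL1, Theorem 1.2] proved that $T_{\rm unif}/T_{\rm GCC}$ has no universal bound for gradient fields $X=\nabla_gf$. Their closed examples are surfaces of revolution with rotation-invariant $f$ and $\omega$. In one family $\omega$ shrinks to the poles of a sphere. In the other, the profile of a torus varies while $X$ stays fixed. They also give examples in Euclidean domains with boundary.
* In [LL1, Theorem 1.3] they showed that, for gradient fields, nonnegative solutions are uniformly observable in every time $T>T_{\rm GCC}$. They left general fields as an open problem.
* For constant speed $a$ on $(0,L)$ with control at $0$, the problem of Coron and Guerrero [CG] was recently solved by Koike and Laheurte [KL]. The uniform time is $2L/a$ if $a>0$ and $(2+2\sqrt2)L/|a|$ if $a<0$. For variable speed, [LL2] gives non-matching upper and lower bounds under a single-well assumption.

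### New results

**Theorem 1.** Let $M,g,\omega,q$ be arbitrary as above.

**(a)** Taking the supremum over all $f\in C^\infty(M)$ such that $X=\nabla_gf$ satisfies GCC,
$$\sup_f\frac{T_{\rm unif}}{T_{\rm GCC}}=\begin{cases}2,&n=1,\\+\infty,&n\ge2.\end{cases}$$

**(b)** Let $n\ge2$ and let $X=\nabla_gf$ satisfy GCC. For every $T>0$ and every nonempty open $O\subset M\setminus\overline\omega$, there is a smooth metric $\tilde g$, equal to $g$ outside $O$, for which $X=\nabla_{\tilde g}f$ and $T_{\rm unif}\ge T$.

**(c)** If $n=1$, every vector field satisfying GCC has $T_{\rm GCC}<T_{\rm unif}\le2T_{\rm GCC}$.

So both phenomena of [LL1, Theorem 1.2] occur in every geometry of dimension at least two, with $\omega$ prescribed and without symmetry or analyticity. Neither occurs on the circle.

Next we improve the general lower bound of [GL]. For $\xi\in\mathbb R$ let $k_\xi=\sqrt{|X|^2/4+i\xi}$ (principal branch). For $y\notin\overline\omega$ define
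$$A(y,\xi)=\inf_\gamma\int\Big(\operatorname{Re}k_\xi(\gamma)\,|\dot\gamma|+\tfrac12\langle X,\dot\gamma\rangle\Big)dt,\qquad \tau(y)=\frac1\pi\int_{\mathbb R}\frac{A(y,\xi)}{\xi^2}\,d\xi ,$$
where $\gamma$ runs over Lipschitz paths from $y$ to $\overline\omega$.

**Theorem 2.** Let $X$ be any smooth field satisfying GCC, and let $y\notin\overline\omega$. Then $0<\tau(y)\le\ell(y)$. For every $T<\ell(y)+\tau(y)$ there is $c>0$ with $C(T,\varepsilon)\ge e^{c/\varepsilon}$ for small $\varepsilon$. Hence
$$T_{\rm unif}\ge\sup_{y\notin\overline\omega}\big(\ell(y)+\tau(y)\big).$$
Suppose moreover that $p\in\partial\omega$ satisfies $\operatorname{dist}(\phi_{-t}p,\omega)\ge ct$ for small $t>0$, and that $\phi_{-t}p\notin\overline\omega$ for $0<t<\ell_0$. Then $T_{\rm unif}>\ell_0$.

In particular, $T_{\rm unif}>T_{\rm GCC}$ whenever some backward orbit leaves $\omega$ transversally and stays outside $\overline\omega$ for time $T_{\rm GCC}$.

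**Theorem 3.** Let $a\in C^1([0,L])$ be positive, let $q\in L^\infty(0,L)$ be real, and put $T_a=\int_0^Ldx/a$. Let $C_\partial(T,\varepsilon)$ be the best constant in
$$\|u(T)\|_{L^2(0,L)}\le C_\partial(T,\varepsilon)\|\varepsilon u_x(\cdot,0)\|_{L^2(0,T)}$$
for Dirichlet solutions of $u_t=\varepsilon u_{xx}+au_x+qu$ with $H_0^1$ data. For each $T\ne2T_a$ there is $c>0$ such that, for small $\varepsilon$,
$$C_\partial(T,\varepsilon)\le e^{-c/\varepsilon}\ \text{ if }T>2T_a,\qquad C_\partial(T,\varepsilon)\ge e^{c/\varepsilon}\ \text{ if }T<2T_a .$$

By duality, the uniform control time from the inflow boundary is exactly $2T_a$. For constant $a$ and $q=0$ this threshold is due to [KL], without a blow-up rate.

**Theorem 4.** For every smooth field satisfying GCC, $\ \sup\ell\le T^+_{\rm unif}\le T_{\rm GCC}$.

This answers the question in [LL1]. The two bounds are the control times of $\overline\omega$ and of $\omega$. Some such distinction is unavoidable: for $n\ge2$, deleting an orbit segment from $\omega$ can change $T_{\rm GCC}$ but does not change the observation.

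**Methods and credit.** For $n\ge2$ we replace separation of variables by a dimension count, in the spirit of instability arguments for inverse problems [Ma]. We combine it with Almgren's frequency function, as developed in [GaL]. Theorem 2 combines Agmon-type weights at complex energies with the Szegő–Krein idea of prediction by outer functions. As in [KL], the proof of Theorem 3 uses the Blaschke product of the spectrum and passes through infinite observation time. Their explicit constant-coefficient formulas are replaced by a trace identity and a factor-by-factor inequality. Theorem 4 follows the scheme of [LL1], with an escape function in place of heat kernel asymptotics.

Constants $c,C>0$ never depend on $\varepsilon$.

## 2. Energy estimates and nonnegative solutions

Let $\chi\in C^\infty(M)$ be real. Let $\psi(t,x)$ be Lipschitz, with $(\partial_t-X)\psi+|\nabla\psi|^2\le0$ a.e. on $\operatorname{supp}\chi$. With $m=\chi e^{\psi/\varepsilon}$, integration by parts gives
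$$\tfrac12\tfrac d{dt}\|mu\|^2+\varepsilon\|\nabla(mu)\|^2=\int\Big(m(\partial_t-X)m+\varepsilon|\nabla m|^2+\big(q-\tfrac12\operatorname{div}X\big)m^2\Big)|u|^2 .$$
Therefore
$$\tfrac d{dt}\|mu\|^2\le C\|mu\|^2+C\|e^{\psi/\varepsilon}u\|^2_{L^2(\operatorname{supp}\nabla\chi)} .\tag{1}$$
We record three consequences.

**(E1)** We have $\|u(t)\|\le e^{Ct}\|u_0\|$. Hence $C(T,\varepsilon)\to\infty$ implies $T_{\rm unif}\ge T$. Also, if a family of solutions has $\|u\|_T\to0$ and $\|u\|_{T'}\ge c$ for a fixed $T'>T$, then $\|u(T)\|\ge c'$ for small $\varepsilon$.

**(E2)** If $\chi\in C_c^\infty(\omega)$, then $\|\chi u(T)\|\le C\|u\|_T$. To see this, take $\psi=0$, multiply (1) by $t$ and integrate.

**(E3)** If $T<\ell(y)$ and $u_0$ is supported close enough to $y$, then $\|u\|_T\le Ce^{-c/\varepsilon}\|u_0\|$. Indeed, choose a smooth $b$ equal to $0$ near $y$ and to $1$ on the compact set $\bigcup_{0\le t\le T}\phi_t(\overline\omega)$. Apply (1) with $\chi=1$ and $\psi=b(\phi_tx)^2/(1+Ct)$, with $C$ large.

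### Proof of Theorem 4

Let $T>T_{\rm GCC}$. By compactness there is $0\le\alpha\in C_c^\infty(\omega)$ with $\int_0^T\alpha(\phi_sx)\,ds\ge T+1$ for all $x$. The function
$$\theta(t,x)=-1-t+\int_0^t\alpha(\phi_sx)\,ds$$
satisfies $(\partial_t-X)\theta=\alpha-1$, $\theta(0,\cdot)=-1$ and $\theta(T,\cdot)\ge0$.

Let $G$ be smooth and nonincreasing, with $G(-1)=1$ and $G=0$ on $[0,\infty)$. Then $(\partial_t-X)G(\theta)\ge-C\alpha$. If $u_0\ge0$, then $u\ge0$ and $\|u(t)\|_{L^1}\le C\|u_0\|_{L^1}$ on $[0,T]$. Thus
$$\frac d{dt}\int uG(\theta)\ge-C\int uG(\theta)-C\int_\omega u-C\varepsilon\|u_0\|_{L^1}.$$
Integrating and absorbing the last term gives, for small $\varepsilon$,
$$\|u_0\|_{L^1}\le C\|u\|_T\qquad(u_0\ge0,\ T>T_{\rm GCC}).\tag{2}$$

Now choose $\chi=0$ near $\operatorname{supp}\alpha$ with $1-\chi\in C_c^\infty(\omega)$. Choose $\psi=c\min(\theta,0)$ with $c|\nabla\theta|^2\le1$. Then (1) and (E2) give the dissipation estimate of [GL]:
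$$\|u(T)\|\le C\|u\|_T+Ce^{-c/\varepsilon}\|u_0\| .\tag{3}$$
For fixed $\delta>0$, the energy identity and Nash's inequality $\|u\|^{2+4/n}\le C\|u\|_{H^1}^2\|u\|_{L^1}^{4/n}$ give $\|u(\delta)\|\le C\varepsilon^{-n/4}\|u_0\|_{L^1}$. Apply (3) on $(\delta,T+\delta)$ and use (2). This gives $\|u(T+\delta)\|\le C\|u\|_{T+\delta}$, so $T^+_{\rm unif}\le T_{\rm GCC}$.

For the lower bound, let $T<\ell(y)$ and fix a nonzero $u_0\ge0$ supported near $y$. Then $\|u\|_T\to0$ by (E3). By (2) at a later time and (E1), $\|u(T)\|\ge c$. ∎

## 3. A volume-versus-area criterion

In this section $n\ge2$, $X=\nabla f$ and $V=|\nabla f|^2/4$. As in [LL1], the function $v=e^{f/2\varepsilon}u$ solves $\varepsilon\partial_tv+Pv=0$, where
$$P=-\varepsilon^2\Delta+V+\varepsilon\big(\tfrac12\Delta f-q\big).$$
The operator $P$ is self-adjoint, and $P\ge-1$ for small $\varepsilon$.

Let $\rho\in C^\infty(M)$ take all values in $[0,2]$ and have no critical point in the collar $\mathcal C=\{0\le\rho\le2\}$. Put
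$$S_s=\{\rho=s\},\qquad M_s=\{\rho<s\},\qquad Y=\nabla\rho/|\nabla\rho|^2 .$$
Let $U\Subset\{\rho>2\}$ be a nonempty smooth domain. Assume that
$$f\ge0\text{ on }M,\qquad f,V\le C_0\text{ on }U,\qquad |YV|\le C_0(1+V)\text{ on }\mathcal C.\tag{4}$$

In this section, constants depend only on $n$, $C_0$, $\|q\|_\infty$, the restrictions of $g$ and $\rho$ to $\mathcal C$, and explicitly indicated parameters. How small $\varepsilon$ must be may depend on all the data.

**Proposition 5.** For every $T>0$ there is $\kappa=\kappa(T)$ with the following property. If (4) holds and
$$f\ge\kappa\ \text{ on }\omega\setminus M_1,\qquad \operatorname{Vol}(U)>\kappa\operatorname{Area}\big(S_1\cap\{V\le\kappa\}\big),\tag{5}$$
then $C(T,\varepsilon)\ge e^{1/\varepsilon}$ for all small $\varepsilon$.

The idea is that $U$ carries about $\operatorname{Vol}(U)\varepsilon^{-n}$ independent states of bounded energy, and fewer linear conditions suffice to make the leakage through $S_1$ negligible.

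**Lemma 6.** For every $b>0$ there is $\kappa_1=\kappa_1(b)$ with the following property. For small $\varepsilon$ there are at most
$$C\kappa_1^{(n-1)/2}\Big(\operatorname{Area}(S_1\cap\{V\le\kappa_1\})+o(1)\Big)\varepsilon^{1-n}$$
real linear functionals such that, whenever $z\ge3$, $v_0\in L^2(U)$ is real, and all the functionals vanish on $w=(P+z)^{-1}v_0$, one has
$$\|w\|_{L^2(M_1)}\le e^{-b/\varepsilon}\|v_0\|.$$

*Proof.* Put $Q=V+z+\varepsilon\Delta f/2$. For small $\varepsilon$ we have $Q\ge V+2$ and $|\varepsilon q|\le1$ on $M$, and $|YQ|\le CQ$ on $\mathcal C$. Near $\overline{M_2}$ we have $\varepsilon^2\Delta w=(Q-\varepsilon q)w$, so $w$ is $W^{2,p}$ there for all finite $p$. For $1\le s\le2$ and $\nu=\nabla\rho/|\nabla\rho|$, set
$$D(s)=\int_{M_s}\big(\varepsilon^2|\nabla w|^2+(Q-\varepsilon q)w^2\big)=\varepsilon^2\int_{S_s}w\,\partial_\nu w,\qquad H(s)=\int_{S_s}w^2|\nabla\rho| .$$
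Then $\|w\|^2_{L^2(M_1)}\le D(1)$ and $D(2)\le\langle v_0,w\rangle\le\|v_0\|^2$. We may assume $D(1)>0$, so that $D,H>0$ on $[1,2]$.

*Step 1: almost monotonicity of $D/H$.* Since $H(s)=\int_{M_s}\operatorname{div}(w^2\nabla\rho)$, the coarea formula gives
$$H'=2\varepsilon^{-2}D+O(H).\tag{6}$$
Let $Z=\chi(\rho)Y$, where $\chi=0$ near $(-\infty,0]$ and $\chi=1$ on $[1,2]$. Integrating $\operatorname{div}(w^2Z)$ over $M_s$ gives $\varepsilon H\le CD$. With $E=\varepsilon^2|\nabla w|^2+Qw^2$, we have the Rellich identity
$$\operatorname{div}\big(EZ-2\varepsilon^2(Zw)\nabla w\big)=E\operatorname{div}Z+(ZQ)w^2-2\varepsilon^2\langle\nabla_{\nabla w}Z,\nabla w\rangle+2\varepsilon q\,w\,Zw .$$
Its right side is $O(E)$. Integrating over $M_s$, and then using Cauchy–Schwarz, we get
$$D'=\int_{S_s}\frac{E-\varepsilon qw^2}{|\nabla\rho|}=2\varepsilon^2\int_{S_s}\frac{(\partial_\nu w)^2}{|\nabla\rho|}+O(D)\ge\frac{2D^2}{\varepsilon^2H}-CD .\tag{7}$$
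By (6) and (7), $(\log(D/H))'\ge-C$. Inserting this in (7) and integrating gives
$$D(1)\le C\exp\Big(-\frac{c\,D(1)}{\varepsilon^2H(1)}\Big)D(2).\tag{8}$$

*Step 2: forcing $D(1)/H(1)$ to be large.* Use the flow of $Y$ to identify $\mathcal C$ with $[0,2]\times S_1$. Put $h=\varepsilon/\sqrt{\kappa_1}$. Cover $S_1$ by the balls $B_i$ of radius $h$ centred at a maximal $h$-separated set. The cells $\Omega_i=(1-h,1)\times B_i$ have bounded overlap. The rescaled trace inequality reads
$$\int_{\{1\}\times B_i}w^2\le Ch\int_{\Omega_i}|\nabla w|^2+\frac Ch\int_{\Omega_i}w^2 .$$
Our functionals are the integrals $\int_{\Omega_i}w$ over those cells that meet $\{V\le\kappa_1\}$. On such a cell, Poincaré's inequality absorbs the last term into the first. On every other cell, $h^{-1}\le hV/\varepsilon^2$. Summing over the cells gives $H(1)\le Ch\varepsilon^{-2}D(1)$. Thus (8) yields
$$D(1)\le Ce^{-c\sqrt{\kappa_1}/\varepsilon}\|v_0\|^2,$$
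which suffices if $\kappa_1$ is large.

The bases of the selected cells lie in $S_1\cap\{V\le\kappa_1+o(1)\}$. They have bounded overlap and area at least $ch^{n-1}$. This gives the stated count. ∎

### Proof of Proposition 5

Put $K=C_0/2+(C_0+2)(T+1)+2$.

*Step 1: from finitely many resolvents to the semigroup.* The map
$$z(\zeta)=2+\Big(\frac{1+\zeta}{1-\zeta}\Big)^{5/3}$$
sends the unit disc conformally onto the sector $|\arg(z-2)|<5\pi/6$. There $\|(P+z)^{-1}\|\le2$. For $\|v_0\|=1$ define the holomorphic function
$$F(\zeta)=\mathbf 1_{M_1}(P+z(\zeta))^{-1}v_0 .$$
Let $m=\lceil N/\varepsilon\rceil$ and $\zeta_j=j/(2m)$ for $1\le j\le m$. Note that $z(\zeta_j)\ge3$. We claim that one can choose $N$, and then $b$, depending only on $K$ and $T$, such that
$$\max_j\|F(\zeta_j)\|\le e^{-b/\varepsilon}\ \Longrightarrow\ \sup_{1\le t\le T+1}\|e^{-tP/\varepsilon}v_0\|_{L^2(M_1)}\le Ce^{-K/\varepsilon}.\tag{9}$$

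On the unit disc, the Lagrange polynomial $p$ of $F$ at the points $\zeta_j$ satisfies
$$\|p\|\le e^{-b/\varepsilon}\sum_{j=1}^m\frac{(4m)^{m-1}}{(j-1)!\,(m-j)!}\le(8e)^me^{-b/\varepsilon}.$$
We take $b$ so large that this is at most $1$. Divide $F-p$ by the Blaschke product with zeros $\zeta_j$ and apply the maximum principle. For $|\zeta|\le r<1$ this gives
$$\|F(\zeta)\|\le3\Big(\frac{r+1/2}{1+r/2}\Big)^m+(8e)^me^{-b/\varepsilon}.\tag{10}$$
Now write
$$e^{-tP/\varepsilon}=\frac1{2\pi i}\int_\Gamma e^{tz/\varepsilon}(P+z)^{-1}dz,\qquad\Gamma=3+e^{\pm2\pi i/3}[0,\infty).$$
For $t\ge1$, the part of $\Gamma$ where $\operatorname{Re}z\le-K$ contributes $O(e^{-K/\varepsilon})$. The remaining part lies in $z(\{|\zeta|\le r\})$ for some $r=r(K)<1$, and there $|e^{tz/\varepsilon}|\le e^{3(T+1)/\varepsilon}$. By (10), choosing $N$ large and then $b$ large proves (9).

*Step 2: counting.* Let $\mathcal V$ be the real span of the Dirichlet eigenfunctions of $-\Delta$ on $U$ with eigenvalue at most $\varepsilon^{-2}$, extended by zero. By Weyl's law,
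$$\dim\mathcal V=(c_n\operatorname{Vol}(U)+o(1))\varepsilon^{-n}.$$
Impose the conditions of Lemma 6 at each of the $m$ points $z(\zeta_j)$. This gives at most
$$CN\kappa_1^{(n-1)/2}\big(\operatorname{Area}(S_1\cap\{V\le\kappa_1\})+o(1)\big)\varepsilon^{-n}$$
linear conditions on $v_0$. Choose
$$\kappa\ge\max\big\{\kappa_1,\ CN\kappa_1^{(n-1)/2}/c_n,\ 2(K+T+1)\big\}.$$
By (5), for small $\varepsilon$ some $v_0\in\mathcal V$ of norm one satisfies all these conditions.

*Step 3: the test solution.* Let $u(t)=e^{-f/2\varepsilon}e^{-(t+1)P/\varepsilon}v_0$. On $M_1$ use (9) and $f\ge0$. On $\omega\setminus M_1$ use $f\ge\kappa$ and $P\ge-1$. Together these give $\|u\|_T\le Ce^{-K/\varepsilon}$.

The quadratic form of $P$ at $v_0$ is at most $C_0+2$. Since $v_0$ is supported in $\overline U$, Jensen's inequality for its spectral measure gives
$$\|u(T)\|\ge e^{-C_0/2\varepsilon}\big\langle e^{-(T+1)P/\varepsilon}v_0,v_0\big\rangle\ge e^{-(K-2)/\varepsilon}.$$
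Hence $C(T,\varepsilon)\ge ce^{2/\varepsilon}$. ∎

## 4. Proof of Theorem 1 for $n\ge2$

### Part (b): increasing the volume

Add a constant to $f$ so that $f\ge0$. Choose $\rho$ as in Section 3 with $\{\rho\ge0\}$ a small closed ball in $O$, and fix $U\Subset\{\rho>2\}$. By GCC, $df\ne0$ on $O$. Take $0\le\chi\in C_c^\infty(\{\rho>2\})$ equal to $1$ on $U$, and put
$$g_R=g+R\chi\Big(g-\frac{df\otimes df}{|df|_g^2}\Big),\qquad R\ge0.$$
Then $g_R(X,\cdot)=df$, so $X=\nabla_{g_R}f$, and $V=Xf/4$ does not depend on $R$. The metric on the collar is unchanged, so $C_0$ and $\kappa$ do not depend on $R$ either.

The first condition in (5) is vacuous. The second holds for large $R$, because
$$\operatorname{Vol}_{g_R}(U)=(1+R)^{(n-1)/2}\operatorname{Vol}_g(U).$$
Proposition 5 and (E1) give $T_{\rm unif}\ge T$. ∎

### Part (a): decreasing the area

We construct functions $f_\Lambda$ for which $T_{\rm GCC}$ stays bounded while $T_{\rm unif}\to\infty$.

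*Construction.* Choose a Morse function $s\ge1$ on $M$ with all its critical points in $\omega$. As in [FI], this is done by moving the critical points of any Morse function into $\omega$ by a diffeomorphism. Pick $x_0\notin\overline\omega$ such that $s_0=s(x_0)$ is a regular value. The descending gradient line from $x_0$ reaches a point of $\omega$, at some level $s_1<s_0$.

The flow of $\nabla s/|\nabla s|^2$ gives coordinates $(s,x')$ on a tube
$$\{s_1-2b<s<s_0+3b,\quad r:=|x'|<\delta_0\}$$
around this line, with $\nabla s\perp\nabla x'_i$. Take $b,\delta_0>0$ so small that:

* the coordinates extend to the closure of the tube, and $s_1<s_0-3b$;
* $[s_0-3b,s_0]$ contains no critical value of $s$;
* the part $s\ge s_0-3b$ of the tube misses $\omega$, and the part $s\le s_1$ lies in $\omega$.

Fix a smooth $\beta:\mathbb R\to[-1,1]$ such that:

* $\beta=-1$ outside $(s_1-b,s_0+2b)$, and $\beta=0$ on $[s_1,s_0-b]$;
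* $\beta=\gamma^2$ on $[s_0-b,s_0]$, with $\gamma\ge0$ smooth and $\gamma(s_0)=1$;
* $\beta'\le0$ on $[s_0,\infty)$.

Fix a smooth nondecreasing $\vartheta$ that vanishes exactly on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. For a small $\delta<\delta_0/3$, set
$$\Theta=\vartheta\big(r^2/\delta^2-\beta(s)\big)$$
in the tube, and $\Theta=1$ elsewhere. This function is smooth. Its zero set contains a neighbourhood of $x_0$ and narrows to the axis of the tube for $s_1\le s\le s_0-b$. Define
$$f_\Lambda=s\,(1+\Lambda\Theta),\qquad\Lambda\ge0.$$

*The time $T_{\rm GCC}$ is bounded uniformly in $\Lambda$.* Put $\mu=\Lambda s\,\vartheta'(r^2/\delta^2-\beta)\ge0$. Along the flow of $\nabla f_\Lambda$ in the tube,
$$\dot s=(1+\Lambda\Theta-\mu\beta')|\nabla s|^2,\qquad\dot r=2\mu\delta^{-2}r|\nabla r|^2\ge0,$$
and the axis is invariant. Outside the tube, $\dot s=(1+\Lambda)|\nabla s|^2$.

At a point outside $\omega$ where $\mu\beta'>0$, we have $s\in[s_0-b,s_0]$ and $\delta\gamma\le r<2\delta$. There $\beta'=2\gamma\gamma'\le Cr/\delta$, and therefore $\mu\beta'|\nabla s|^2\le C\delta\dot r$.

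Let $\bar r=\min(r,2\delta)$ in the tube and $\bar r=2\delta$ elsewhere. Take $0\le\chi\in C_c^\infty((s_0-2b,s_0+b))$ equal to $1$ on $[s_0-b,s_0]$. We have shown that, along orbit segments outside $\omega$,
$$\dot s\ge c-C\delta\,\chi(s)\dot{\bar r},\qquad\chi(s)\dot{\bar r}\ge0\quad\text{a.e.},$$
with $c,C$ independent of $\delta$ and $\Lambda$. Fix $\delta$ so small that $\frac12\le1+\chi'(s)\bar r\le2$ and $2C\delta\le1$. The Lipschitz function $J=s+\chi(s)\bar r$ then satisfies
$$\dot J=(1+\chi'\bar r)\dot s+\chi\dot{\bar r}\ge c/2$$
outside $\omega$. As $J$ is bounded and independent of $\Lambda$, GCC holds with a time independent of $\Lambda$.

*The time $T_{\rm unif}$ tends to infinity.* Take $\rho=(s-s_0+3b)/b$. Let $U$ be a small ball around $x_0$ on which $\Theta=0$, so that $f_\Lambda=s$ on $U$. On the collar we have $Y\Theta=0$ and
$$4V=(1+\Lambda\Theta)^2|\nabla s|^2+\Lambda^2s^2|\nabla\Theta|^2 .$$
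Moreover, $Y|\nabla\Theta|^2=(\mathcal L_Yg^{-1})(d\Theta,d\Theta)=O(|\nabla\Theta|^2)$ there. So (4) holds with $C_0$ independent of $\Lambda$.

Fix $T$, and hence $\kappa$. On $\omega\setminus M_1$ we have $\Theta=1$, so $f_\Lambda\ge\Lambda$. On $S_1$ the function $\Theta$ vanishes at a single point. Since $n\ge2$, it follows that $\operatorname{Area}(S_1\cap\{V\le\kappa\})\to0$ as $\Lambda\to\infty$. Thus (5) holds for large $\Lambda$, and then $T_{\rm unif}\ge T$. ∎

## 5. Proof of Theorem 2

We show that the signal observed from data concentrated near $y$ can be delayed by any time less than $\tau(y)$, up to an exponentially small error.

Put $V=|X|^2/4$. From $2(\operatorname{Re}k_\xi)^2=\sqrt{V^2+\xi^2}+V$ we see that $\operatorname{Re}k_\xi$ is even in $\xi$ and increasing in $|\xi|$, and that
$$c\min(\xi^2,|\xi|^{1/2})\le\operatorname{Re}k_\xi-\sqrt V\le|\xi|^{1/2}.\tag{11}$$
The integrand defining $A$ is at least $(\operatorname{Re}k_\xi-\sqrt V)|\dot\gamma|$, with equality along $\gamma(t)=\phi_{-t}y$. Hence $A(y,\cdot)$ is even and nondecreasing in $|\xi|$, and
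$$c\min(\xi^2,|\xi|^{1/2})\le A(y,\xi)\le C|\xi|^{1/2}.\tag{12}$$
Apply Poisson's formula to $\operatorname{Re}\sqrt{V+z}-\sqrt V$ at a point $z=\eta>0$, divide by $\eta$, and let $\eta\to0$. This gives
$$\frac1\pi\int_{\mathbb R}\frac{\operatorname{Re}\sqrt{V+i\xi}-\sqrt V}{\xi^2}\,d\xi=\frac1{2\sqrt V}\qquad(V>0).\tag{13}$$
Using the path $\phi_{-t}y$ in (13) gives $\tau(y)\le\ell(y)$, and (12) gives $\tau(y)>0$.

Fix a number $K$ larger than the growth constant in (E1).

**Lemma 7.** Let $0<\theta<1/2$ and $\xi_0>0$. If $u_0$ is supported close enough to $y$, then for small $\varepsilon$ and all $|\xi|\ge\xi_0$,
$$\|(K+i\xi/\varepsilon-L_\varepsilon)^{-1}u_0\|_{L^2(\omega)}\le\frac{C\varepsilon}{|\xi|}e^{-(1-2\theta)A(y,\xi)/\varepsilon}\|u_0\| .$$

*Proof.* Write $k=k_\xi=|k|e^{i\alpha}$, with $|\alpha|\le\pi/4$. Let $d(x)$ be the infimum defining $A$, taken over paths from $y$ to $x$. Then $d$ is Lipschitz and $|\nabla d-X/2|\le\operatorname{Re}k$ a.e. Put $\psi=(1-\theta)d$ and $p=\nabla\psi-X/2$. By (11), uniformly for $|\xi|\ge\xi_0$,
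$$|p|\le(1-\theta)\operatorname{Re}k+\theta\sqrt V\le(1-c)|k|\cos\alpha .\tag{14}$$

Let $(i\xi+\varepsilon K-\varepsilon L_\varepsilon)w=\varepsilon u_0$, and put $v=e^{\psi/\varepsilon}w$ and $\eta=\varepsilon\nabla v$. Multiply the equation by $e^{-i\alpha}e^{2\psi/\varepsilon}\bar w$ and integrate by parts. Since $\nabla\alpha$ is uniformly bounded and $X\psi-|\nabla\psi|^2+i\xi=k^2-|p|^2$, we obtain
$$\operatorname{Re}\int e^{-i\alpha}\Big(|\eta|^2+2i\,p\cdot\operatorname{Im}(\bar v\eta)+(k^2-|p|^2)|v|^2\Big)\le\varepsilon\|e^{\psi/\varepsilon}u_0\|\|v\|+C\varepsilon\big(\|\eta\|^2+\|kv\|^2\big).$$
The real part of the integrand is
$$\cos\alpha\,\big(|\eta|^2+(|k|^2-|p|^2)|v|^2\big)+2\sin\alpha\;p\cdot\operatorname{Im}(\bar v\eta).$$
By (14), the last term has modulus at most $(1-c)\cos\alpha\,(|\eta|^2+\sin^2\!\alpha\,|kv|^2)$, and $|p|^2\le(1-c)|k|^2\cos^2\!\alpha$. So the real part is at least $c\cos\alpha\,(|\eta|^2+|kv|^2)$. Since $|k|^2\ge|\xi|$, we conclude that
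$$\|v\|\le C\varepsilon|\xi|^{-1}\|e^{\psi/\varepsilon}u_0\|.$$
On $\omega$ we have $d\ge A(y,\xi)$. On $B(y,r)$ we have $d\le Cr|\xi|^{1/2}\le\theta A(y,\xi)$ if $r$ is small, by (12). The lemma follows. ∎

We write $\hat h(\zeta)=\int e^{-it\zeta}h(t)\,dt$, and $H^2$ for the Hardy space of the right half-plane. We use the following consequence of the Beurling–Lax theorem [La]: if $G\in H^2$ is outer, then the functions $e^{-sz}G(z)$, $s\ge0$, span a dense subspace of $H^2$.

**Lemma 8.** Let $a(\xi)$ be even, nondecreasing in $|\xi|$, and satisfy the bounds (12). Let $0<\sigma<\frac1\pi\int a(\xi)\xi^{-2}d\xi$. Then there is $c_1>0$ such that the following holds for small $\varepsilon$. If $h\in L^2(\mathbb R;L^2(\omega))$ and $e^{a(\varepsilon\cdot)/\varepsilon}\hat h\in L^2\cap L^\infty$, then
$$\operatorname{dist}_{L^2}\big(h(\cdot-\sigma),\ \operatorname{span}\{h(\cdot+s):s\ge0\}\big)\le e^{-c_1/\varepsilon}\|e^{a(\varepsilon\cdot)/\varepsilon}\hat h\|_{L^2}.$$

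*Proof.* Let $G(z)=\int_0^\infty e^{-sz}j(s)\,ds$ be the outer function in $H^2$ with $|G(i\zeta)|=e^{-a(\varepsilon\zeta)/\varepsilon}$. Write $\hat h(\zeta)=G(-i\zeta)W(\zeta)$, so that $W\in L^2\cap L^\infty$. The Fourier transform of $h(\cdot-\sigma)$ is
$$\Big(\int_0^\sigma e^{i\zeta(s-\sigma)}j(s)\,ds\Big)W(\zeta)+F(-i\zeta)W(\zeta),$$
where $F\in H^2$ is the Laplace transform of $j(\cdot+\sigma)$. Since $W$ is bounded, Beurling–Lax places the second term in the closed span of the functions $e^{is\zeta}\hat h$, $s\ge0$. It therefore suffices to show that $\|j\|_{L^1(0,\sigma)}\le e^{-c_1/\varepsilon}$.

Let $a_\eta$ be the Poisson integral of $a$ at height $\eta>0$. Then $|G((\eta+i\xi)/\varepsilon)|=e^{-a_\eta(\xi)/\varepsilon}$. Because $a$ is even and nondecreasing in $|\xi|$, we have $a_\eta(\xi)\ge a_\eta(0)$ and $a_\eta(\xi)\ge a(\xi)/2$. By monotone convergence we can fix $\eta$ with $a_\eta(0)>\eta\sigma$. Plancherel's theorem then gives
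$$\|j\|_{L^1(0,\sigma)}^2\le\frac C\varepsilon e^{2\eta\sigma/\varepsilon}\int e^{-2a_\eta(\xi)/\varepsilon}d\xi\le\frac C\varepsilon e^{-2(a_\eta(0)-\eta\sigma)/\varepsilon}.\qquad∎$$

**The exponential lower bound.** Let $T<\ell(y)+\tau(y)$. Choose $\sigma,\theta>0$ with
$$T-\ell(y)<\sigma<(1-2\theta)\tau(y).$$
Put $a=(1-2\theta)A(y,\cdot)$, and let $c_1$ be given by Lemma 8. Choose $\xi_0>0$ with $a(\xi_0)\le c_1/2$. Finally, fix a nonzero $u_0\ge0$ supported close enough to $y$, and set
$$h(t)=\mathbf 1_{t>0}\,e^{-Kt}u(t)|_\omega ,\qquad\text{so that}\qquad \hat h(\zeta)=\big((K+i\zeta-L_\varepsilon)^{-1}u_0\big)|_\omega .$$
Use Lemma 7 for $|\varepsilon\zeta|\ge\xi_0$, and (E1) with Plancherel's theorem for $|\varepsilon\zeta|\le\xi_0$. They show that $e^{a(\varepsilon\cdot)/\varepsilon}\hat h$ is bounded and has $L^2$ norm at most $Ce^{c_1/2\varepsilon}$.

For $t>0$, any combination $\sum\lambda_jh(t+s_j)$ with $s_j\ge0$ equals $e^{-Kt}\tilde u(t)|_\omega$, where $\tilde u=\sum\lambda_je^{-Ks_j}u(\cdot+s_j)$ is again a solution. So Lemma 8 provides a solution $\tilde u$ with
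$$\|e^{-Kt}\tilde u-h(\cdot-\sigma)\|_{L^2((0,\infty)\times\omega)}\le Ce^{-c_1/2\varepsilon}.$$
Since $T-\sigma<\ell(y)$, (E3) gives $\|\tilde u\|_T\le Ce^{-c/\varepsilon}$. By (2), $\|\tilde u\|_{T'}\ge c$ for a large fixed $T'$. Hence $\|\tilde u(T)\|\ge c'$ by (E1), and $C(T,\varepsilon)$ is exponentially large.

**The strict inequality.** Take coordinates $(x_1,x')$ centred at $p$ in which $-X=\partial_{x_1}$. By hypothesis, for some $c'>0$ the function $N=c'x_1-|x'|$ is nonpositive on $\overline\omega$ near $p$. Along any path in a small fixed neighbourhood of $p$,
$$-\dot N\le|\dot x'|-c'\dot x_1\le C\big(|X||\dot\gamma|+\langle X,\dot\gamma\rangle\big).$$
Indeed, the middle term is nonpositive when $\dot\gamma$ lies in a cone around $-X$, and the last bracket is at least $c|\dot\gamma|$ outside that cone.

Let $y_t=\phi_{-t}p$ with $t$ small, so that $N(y_t)=c't$. A path from $y_t$ to $\overline\omega$ that stays in the neighbourhood costs at least $ct$. A path that leaves it costs at least $c\xi^2$ for $|\xi|\le1$, by (11). Thus $A(y_t,\xi)\ge c\xi^2$ for $|\xi|\le\sqrt t$, which gives $\tau(y_t)\ge c\sqrt t$. For small $t$,
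$$T_{\rm unif}\ge\ell_0-t+c\sqrt t>\ell_0 .\qquad∎$$

## 6. Dimension one

### Proof of Theorem 3

Write $y(t)=u_x(t,0)$. The local energy estimate, $L^2$ maximal regularity for $\partial_t-\varepsilon\partial_x^2$, and the trace theorem give
$$\|y\|_{L^2(t_2,t_3)}\le C\varepsilon^{-2}\|u\|_{L^2((t_1,t_3)\times(0,\eta))}\qquad(0\le t_1<t_2<t_3,\ 0<\eta\le L).\tag{15}$$

*Step 1: spectral facts.* Let $f(x)=\int_0^xa$, and let $\mu_1<\mu_2<\cdots$ be the Dirichlet eigenvalues of $-L_\varepsilon$. Conjugation by $e^{f/2\varepsilon}$ shows that $\mu_1\ge c_0/\varepsilon$ for small $\varepsilon$. We claim that
$$S_\varepsilon:=\sum_k\mu_k^{-1}\longrightarrow T_a .\tag{16}$$
The potential $q$ moves each eigenvalue by at most $\|q\|_\infty$, so we may take $q=0$. By Mercer's theorem, $S_\varepsilon$ is then the integral of the diagonal of the Green function. With $R(x)=\int_0^xe^{-f/\varepsilon}$, this diagonal is
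$$\frac{R(x)}{R(L)}\cdot\frac1\varepsilon\int_x^Le^{-(f(s)-f(x))/\varepsilon}ds .$$
It is bounded by $1/\min a$ and tends to $1/a(x)$ on $(0,L)$. This proves (16).

Let $E(x,z)$ solve $(L_\varepsilon+z)E=0$ with $E(0,z)=0$ and $E_x(0,z)=1$. It is entire in $z$, of order at most $1/2$. Its zeros are simple. They are the Dirichlet eigenvalues $\mu_k(x)$ on $(0,x)$, and $\mu_k(x)\ge\mu_k$. By Hadamard's theorem,
$$E(x,z)=E(x,0)\prod_k\big(1-z/\mu_k(x)\big).$$
Integrating $\varepsilon(e^{f/\varepsilon}E_x)_x=-qe^{f/\varepsilon}E$ at $z=0$ gives $|E_x(x,0)|\le1+C\sup_{[0,x]}|E(\cdot,0)|$. So $|E(x,0)|\le C$ by Gronwall's lemma. Finally, let
$$B(z)=\prod_k\frac{\mu_k-z}{\mu_k+z}.$$

*Step 2: the upper bound.* Let $2T_a<T_1<T$. Choose $\kappa\in(0,1)$ such that $2S_\varepsilon/(1-\kappa)\le T_1$ for small $\varepsilon$. Let $\Gamma$ be the positively oriented boundary of
$$\{\operatorname{Re}z>\kappa c_0/\varepsilon,\ |\operatorname{Im}z|<\operatorname{Re}z\}.$$
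For $z\in\Gamma$, $w=z/\mu_k$, $r=\operatorname{Re}w$ and $0\le s\le1$, we claim that
$$|1-sw|\,\frac{|1+w|}{|1-w|}\le e^{2r/(1-\kappa)}.\tag{17}$$
On the two rays, this follows from
$$|1+w|^2=1+2r+2r^2\le e^{2r},\qquad|1-w|^2=1-2r+2r^2\ge e^{-2r},$$
together with $|1-sw|\le\max(1,|1-w|)$. On the vertical segment, $r\le\kappa$ and $|1-sw|\le1$, and the quotient is at most $(1+r)/(1-r)\le e^{2r/(1-\kappa)}$. This proves (17).

Multiply (17) over $k$, once with $s=\mu_k/\mu_k(x)$ and once with $s=0$. We get
$$\frac{|E(x,z)|+1}{|B(z)|}\le Ce^{T_1\operatorname{Re}z}\qquad(z\in\Gamma).\tag{18}$$

By density, it suffices to consider finite sums $u=\sum b_ke^{-\mu_kt}E(x,\mu_k)$. Then $y=\sum b_ke^{-\mu_kt}$. Put $Y(z)=\sum b_k/(z-\mu_k)$. The function $BY$ lies in $H^2$, and $|BY(i\zeta)|=|\hat y(-\zeta)|$, with $y$ extended by zero to $t<0$. Hence
$$|B(z)Y(z)|\le(2\operatorname{Re}z)^{-1/2}\|y\|_{L^2(0,\infty)}.$$
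By the residue theorem,
$$u(t,x)=\frac1{2\pi i}\int_\Gamma e^{-tz}E(x,z)Y(z)\,dz,\qquad y(t)=\frac1{2\pi i}\int_\Gamma e^{-tz}Y(z)\,dz .$$
So (18) gives, for $t\ge T$,
$$|u(t,x)|+|y(t)|\le C\varepsilon^{-1}e^{-\kappa c_0(t-T_1)/\varepsilon}\|y\|_{L^2(0,\infty)} .$$
The bound on $y$ implies $\|y\|_{L^2(0,\infty)}\le2\|y\|_{L^2(0,T)}$ for small $\varepsilon$. The bound on $u(T)$ then gives $C_\partial(T,\varepsilon)\le e^{-c/\varepsilon}$.

*Step 3: the lower bound.* Let $T<t_0<2T_a$. Consider the Gaussian
$$j(t)=(4\pi\varepsilon)^{-1/2}e^{-(t-t_0)^2/4\varepsilon},$$
whose two-sided Laplace transform is $J(z)=e^{-t_0z+\varepsilon z^2}$. Let $\tilde\jmath$ be the function with transform $J(z)/B(z)=J(z)B(-z)$.

The Laplace transform maps the closed span $\mathcal E\subset L^2(0,\infty)$ of the functions $e^{-\mu_kt}$ onto $H^2\ominus BH^2$. Since $|B|=1$ on the imaginary axis, projecting onto $BH^2$ gives
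$$\operatorname{dist}(j\mathbf 1_{t>0},\mathcal E)\le\|j\|_{L^2(-\infty,0)}+\|\tilde\jmath\|_{L^2(0,\infty)}.$$
The first term is exponentially small. For the second, let $\sigma=\kappa/\varepsilon$ with a new small $\kappa>0$. Then
$$\log|B(\sigma-i\zeta)|\le-\sum_k\frac{2\sigma\mu_k}{(\mu_k+\sigma)^2+\zeta^2}\le-2\sigma S_\varepsilon\big(1-C\kappa-C\varepsilon^2\zeta^2\big),$$
while $\log|J(-\sigma+i\zeta)|=t_0\sigma+\kappa\sigma-\varepsilon\zeta^2$. By (16), for $\kappa$ small the sum of these logarithms is at most $-c/\varepsilon-\varepsilon\zeta^2/2$. Shifting the contour and using Plancherel's theorem, we see that $\|e^{\sigma t}\tilde\jmath\|_{L^2(\mathbb R)}$ is exponentially small.

There is therefore a solution whose flux $y$ is exponentially close to $j$ in $L^2(0,\infty)$. It satisfies $\|y\|_{L^2(0,T)}\le e^{-c/\varepsilon}$ and $\|y\|_{L^2(t_0,t_0+1)}\ge1$. By (15) and the energy estimate, $\|u(T)\|\ge c\varepsilon^2$. This proves the lower bound. ∎

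### Proof of Theorem 1(c)

On the circle, the components of $M\setminus\omega$ are points or closed arcs, and $X$ does not vanish on them. The time $T_{\rm GCC}$ is the largest of their crossing times. This maximum is attained because the crossing times are summable. The last assertion of Theorem 2, applied to an arc attaining it, gives $T_{\rm unif}>T_{\rm GCC}$.

Now let $T>2T_{\rm GCC}$. Each component lies in the interior of a closed arc $I$ with endpoints in $\omega$, on which $X\ne0$, and whose crossing time $T_a$ is less than $T/2$. Identify $I$ with $[0,L]$ by arclength, so that $X=a\partial_x$ with $a>0$. Choose $\chi\in C_c^\infty((0,L))$ equal to $1$ near $I\setminus\omega$.

Write $\chi u=u_1+u_2$. Here $u_1$ solves the homogeneous Dirichlet problem on $I$ with data $\chi u_0$, and $u_2$ has zero data and source
$$-2\varepsilon(\chi'u)_x+(\varepsilon\chi''-a\chi')u .$$
The energy estimate gives $\sup_{t\le T}\|u_2(t)\|\le C\|u\|_T$. Hence $\|u_1\|_{L^2((0,T)\times(0,\eta))}\le C\|u\|_T$ for small $\eta$.

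Choose $\delta>0$ with $T-\delta>2T_a$, and apply (15) and Theorem 3 to $u_1$ on $(\delta,T)$. The exponential gain absorbs the powers of $\varepsilon$, so $\|\chi u(T)\|\le C\|u\|_T$.

Finitely many of the open sets $\operatorname{int}\{\chi=1\}$ cover $M\setminus\omega$. The rest of $M$ is a compact subset of $\omega$, where (E2) applies. Thus $T_{\rm unif}\le2T_{\rm GCC}$. ∎

### Proof of Theorem 1(a) for $n=1$

By (c), the supremum is at most $2$. Let $[0,L]$, with $L>0$, be a component of $M\setminus\omega$ in an arclength coordinate, and put $I_0=[L/3,2L/3]$. For large $\Lambda$, choose $f\in C^\infty(M)$ such that:

* $f'\ge1$ on $M\setminus\omega$, and $f'=1$ on $I_0$;
* $f'=\Lambda$ at all points of $M\setminus\omega$ at distance at least $1/\Lambda$ from $I_0$.

The constraint $\int_Mf'=0$ is met by adjusting $f'$ inside $\omega$. Then $T_{\rm GCC}\to L/3$ as $\Lambda\to\infty$.

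Take $y=2L/3$, so that $\ell(y)\ge L/3$. A path from $y$ to $\overline\omega$ either crosses $I_0$ or leaves $(0,L)$ through $L$. The integrand defining $A$ is nonnegative and at least $\langle X,\dot\gamma\rangle$. Hence
$$A(y,\xi)\ge\min\Big\{\frac L3\Big(\operatorname{Re}\sqrt{\tfrac14+i\xi}-\tfrac12\Big),\ f(L)-f(y)\Big\}.$$
As $\Lambda\to\infty$, we have $f(L)-f(y)\to\infty$. Fatou's lemma and (13) give $\liminf\tau(y)\ge L/3$. By Theorem 2, $\liminf T_{\rm unif}/T_{\rm GCC}\ge2$. This completes the proof of Theorem 1. ∎
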